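# Symmetries and intertwiners of modules of multidifferential operators on the line and the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gargoubi, Mathonet and Ovsienko determined the symmetries of the modules of linear differential operators between densities, and showed that the answer stabilizes in high order. We extend their stable classification to operators with any number $m$ of arguments and arbitrary complex weights, including the non-local symmetries. We also classify the intertwiners between different modules, whose weights, orders and numbers of arguments may all differ. The stable range is independent of the weights and quadratic in $m$, and we show that quadratic growth is necessary.

## 1. Introduction

Let $X=\mathbb R$ or $S^1=\mathbb R/\mathbb Z$. Scalars and functions are complex. The module $\mathcal F_\lambda$ of $\lambda$-densities is $C^\infty(X)$, on which $f\partial\in\mathrm{Vect}(X)$ acts by $L_f\varphi=f\varphi'+\lambda f'\varphi$. For $m\ge1$, the operators
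$$A:\mathcal F_{\lambda_1}\otimes\dots\otimes\mathcal F_{\lambda_m}\to\mathcal F_\mu,\qquad A(\varphi_1,\dots,\varphi_m)=\sum_{|\alpha|\le k}A_\alpha(x)\,\varphi_1^{(\alpha_1)}\cdots\varphi_m^{(\alpha_m)},$$
form a $\mathrm{Vect}(X)$-module. We denote it by $\mathcal D^k_a$, where
$$a=(a_0,\dots,a_m)=(1-\mu,\lambda_1,\dots,\lambda_m),\qquad |a|=\sum a_i.$$

An *intertwiner* is a linear map commuting with $\mathrm{Vect}(X)$. This is the form of equivariance used in the proofs of [GMO], and no continuity is assumed. An intertwiner is *local* if it does not enlarge supports. A *symmetry* is an intertwiner from a module to itself.

Permuting the arguments of $\int\varphi_0A(\varphi_1,\dots,\varphi_m)$ and integrating by parts gives isomorphisms $\mathcal D^k_a\cong\mathcal D^k_{\sigma a}$ for $\sigma\in\mathfrak S_{m+1}$. For $m=1$ this is the conjugation $A\mapsto A^*$.

### 1.1. Previous results

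For $m=1$, Gargoubi, Mathonet and Ovsienko [GMO] computed all the symmetry algebras. For $k\ge5$ these do not depend on $k$, and on $S^1$ they have dimension $1$, $2$, $3$ or $6$. Analogues for linear operators are known in higher dimension [Ma] and on the superline [Co].

Isomorphisms between the modules with $m=1$ were classified in [Ga, GO]. Conley and Larsen [CL] studied isomorphisms between subquotients. They announced that non-resonant subquotients of length at least $8$ have only the obvious isomorphisms, and left the resonant case open.

For $m\ge2$, Bouarroudj [Bo] studied isomorphisms in orders $k\le2$. I know of no classification of symmetries or isomorphisms in high order for any $m\ge2$.

### 1.2. Symmetries

Put
$$\kappa(m)=\tfrac12(3m^2+11m+12).$$
Let $n_c$ be the number of entries of $a$ equal to $c$, and let $G=\prod_{c\ne0,1}\mathfrak S_{n_c}$.

**Theorem A.** *Let $m\ge1$, $a\in\mathbb C^{m+1}$ and $k\ge\kappa(m)$.*

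1. *The algebra of local symmetries of $\mathcal D^k_a$ is independent of $k$ and $X$. Its dimension is*
$$|G|\sum_{j=0}^{n_0}\binom{n_0}{j}\binom{m+j-1}{j}(n_1+j)!\,.\tag{1}$$
2. *If $n_0=0$, it is the group algebra of the stabilizer of $a$ in $\mathfrak S_{m+1}$. In general, its quotient by the radical is*
$$\prod_{j=0}^{n_0}\mathrm{Mat}_{r_j}\big(\mathbb C[G\times\mathfrak S_{n_1+j}]\big),$$
*where $r_j=\binom{n_0}{j}$, except that $r_1=m$ when $a=0$.*
3. *Every symmetry is local unless $X=S^1$ and $a=0$. In that case a complement to the local symmetries has the basis*
$$A\longmapsto\Big(\int_{S^1}A(1,\dots,1)\Big)\,\varphi_1\cdots\varphi_i'\cdots\varphi_m,\qquad 1\le i\le m.$$

Section 6 gives an explicit basis of the local symmetries. For $m=1$ we recover the list in [GMO, Theorem 3.1]. For $m=2$ and $n_0=0$ the dimension is $1$, $2$ or $6$. The other cases with $m=2$ are as follows, up to permutation, with $c,c'\notin\{0,1\}$ distinct.

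| $a$ | $(0,c,c')$ | $(0,1,c)$ | $(0,c,c)$ | $(0,0,c)$ | $(0,1,1)$ | $(0,0,1)$ | $(0,0,0)$ |
|---|---|---|---|---|---|---|---|
| dimension | 3 | 5 | 6 | 11 | 14 | 27 | 49 on $\mathbb R$, 51 on $S^1$ |

### 1.3. Intertwiners

Let $W=\mathbb C[x]\partial$, and let $F_c=\mathbb C[x]$ be the $W$-module of polynomial $c$-densities. For a tuple $a$ of weights put $M_a=\bigotimes_iF_{a_i}$. This is a polynomial ring in variables $x_i$. For a set $S$ of indices, $a_S$ is the corresponding subtuple and $M_S=M_{a_S}$, with $M_\emptyset=\mathbb C$. Put
$$\mathrm{Inv}(S;\beta)=\mathrm{Hom}_W(M_S,F_\beta).$$
Its elements are the classical invariant differential operators. They have constant coefficients and are homogeneous of order $\beta-|a_S|$, so they are the solutions of a finite linear system (see [DMS, §3]). The space $\mathrm{Inv}(\emptyset;\beta)$ is $\mathbb C$ if $\beta=0$ and is zero otherwise. For $T\neq\emptyset$ and $i=\min T$, put
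$$\mathrm{Int}(T)=\varphi_i\cdot\mathrm{Inv}(T\setminus\{i\};1-a_i)\subset\mathrm{Inv}(T;1).$$
Fix bases of all these spaces.

Let $b=(b_1,\dots,b_p)$ with $p\geq1$. A *diagram from $a$ to $b$* is an ordered decomposition of the index set of $a$ into blocks
$$S_1,\ T_{1,1},\dots,T_{1,t_1},\ S_2,\ \dots,\ T_{p-1,1},\dots,T_{p-1,t_{p-1}},\ S_p,$$
labelled by basis elements $B_i\in\mathrm{Inv}(S_i;b_i)$ and $B_{i,j}\in\mathrm{Int}(T_{i,j})$. Here $t_i\ge0$, the $S_i$ may be empty, and the $T_{i,j}$ are nonempty. Applying each label to the arguments in its block gives a map $M_a\to M_b=\mathbb C[z_1,\dots,z_p]$:
$$\bigotimes\varphi_i\longmapsto\prod_{i=1}^pB_i(z_i)\prod_{i=1}^{p-1}\int_{z_i<y_1<\dots<y_{t_i}<z_{i+1}}\ \prod_jB_{i,j}(y_j)\,dy.\tag{2}$$
This is a $W$-map, because products of densities and iterated integrals of $1$-forms are compatible with changes of variable.

We will see that a $W$-map $M_b\to M_a$ induces a map of jets along the diagonal. Its formal transpose is a local intertwiner of modules of operators.

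**Theorem B.** *Let $a\in\mathbb C^{m+1}$ and $b\in\mathbb C^{m'+1}$, with $m,m'\ge1$. Consider intertwiners $\mathcal D^k_a\to\mathcal D^{k'}_b$, and put $\ell=k+|a|-|b|$.*

1. *If $\ell\notin\mathbb Z$, every intertwiner is zero. If $\ell\in\mathbb Z$, every local intertwiner takes values in operators of order at most $\ell$.*
2. *Suppose that $\ell\in\mathbb Z$ and $\kappa(m')\le\ell\le k'$. Then transposition identifies $\mathrm{Hom}_W(M_b,M_a)$ with the space of local intertwiners, and the diagrams from $b$ to $a$ give a basis.*
3. *Under the hypotheses of part 2, every intertwiner is local unless $X=S^1$ and $a=0$. In that case a complement consists of the maps $A\mapsto(\int A(1,\dots,1))B$, where $B\in\mathcal D_b^{k'}$ is invariant.*

The condition $\ell\le k'$ can always be met by enlarging the target.

Theorem B goes beyond [GMO] already for linear operators, and it has no non-resonance hypothesis. For example, let $m=m'=1$, $\ell\ge13$, and let the source have $\lambda\ne0$ and $\mu\ne1$. Then the intertwiners are spanned by the maps built from the identity, conjugation, and composition with the de Rham differential on either side.

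**Corollary C.** *For $a,b\in\mathbb C^{m+1}$ and $k\ge\kappa(m)$, we have $\mathcal D^k_a\cong\mathcal D^k_b$ if and only if $b$ is a permutation of $a$.*

**Proposition D.** *Let $K=\binom{m+2}2$ and $a=(1-K,0,\dots,0)\in\mathbb C^{m+1}$. Then $\mathcal D_a^{K+1}$ has a local symmetry that does not come from $\mathrm{End}_W(M_a)$.*

Thus the optimal threshold for this description of the symmetries lies between $\binom{m+2}2+2$ and $\kappa(m)$. For $m=1$ the lower bound is the threshold $5$ of [GMO], whereas $\kappa(1)=13$. We do not determine the optimal threshold for $m\ge2$, or the exceptional symmetries below it.

### 1.4. The algebraic results

Let $e_j=x^{j+1}\partial$ and $L_s=\mathrm{span}(e_j:j\ge s)$. Give $e_j$ degree $j$ and each $x_i$ degree $1$. Put $\omega(s)=s(3s+1)/2$, so that $\kappa(m)=\omega(m+2)-(m+1)$.

**Theorem 1.** *For $a\in\mathbb C^n$ and $b\in\mathbb C^p$, with $n\ge0$ and $p\ge1$, the maps (2) form a basis of $\mathrm{Hom}_W(M_a,M_b)$.*

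**Theorem 2.** *For all $n,q\ge0$ and all $a\in\mathbb C^n$, the homology $H_q(L_1;M_a)$ vanishes in degrees greater than $\omega(n+q)-n$.*

The study of this homology goes back to Feigin and Fuchs [FF]. Recent work includes the Noetherianity of $M_a$ [FKK] and results on the coinvariants $H_0$ [Do]. What we need is an explicit bound on $H_1$ that holds for all weights at once. Iterated integrals also occur in a related problem on reparametrizations [CDF].

Both proofs use the Gelfand–Fuks filtration by the number of points in the support [Fu]. Holomorphic and algebraic local-to-global theorems of this kind are due to Kawazumi [Ka] and to Hennion and Kapranov [HK]. The Artin–Rees lemma is applied to the same diagonals in [FKK]. We prove the version we need in Section 2.

Apart from standard algebra, we use two published results.

* **Goncharova's theorem** [Go, Fu]. The space $H_q(L_1;\mathbb C)$ is concentrated in degrees $(3q^2\pm q)/2$.
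* **Peetre's theorem** [Pe]. A linear map between smooth sections of vector bundles that does not enlarge supports is locally a differential operator.

## 2. Localization

### 2.1. Local complexes

Let $\mathbb C_\beta$ be the $L_0$-module on which $f\partial$ acts by $\beta f'(0)$. A cochain has *finite order* if it depends only on a finite jet of its arguments at $0$. We use two Chevalley–Eilenberg complexes of finite-order cochains:
$$\mathcal A^q(S,\beta)\subset\mathrm{Hom}(\Lambda^qL_0\otimes M_S,\mathbb C_\beta),\qquad\mathcal E^q(T)\subset\mathrm{Hom}(\Lambda^qW\otimes M_T,\mathbb C).$$
They are the graded duals of the chain complexes $C_\bullet(L_0;M_S\otimes\mathbb C_{-\beta})$ and $C_\bullet(W;M_T)$. When $T=\emptyset$, we remove the direct summand of constants, so that $\mathcal E^0(\emptyset)=0$.

We may regard the elements of $\mathcal E(T)$ as multilinear operators with constant coefficients. Let $\partial$ act on them as the total derivative.

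**Lemma 3.**

1. *Evaluation at $0$ identifies $\mathrm{Inv}(S;\beta)$ with $H^0(\mathcal A(S,\beta))$.*
2. *$\mathcal E(T)$ is a complex of free $\mathbb C[\partial]$-modules, $\partial$ acts by zero on its cohomology, and $H^0(\mathcal E(T))=0$.*
3. *$H^1(\mathcal E(\emptyset))=0$. For $T\ne\emptyset$ we have $H^1(\mathcal E(T))\cong\mathrm{Int}(T)$, and a basis of $\mathrm{Int}(T)$ is part of a $\mathbb C[\partial]$-basis of $\mathcal E^0(T)$.*

*Proof.* (1) The inverse sends $c$ to the operator $B(\varphi)(y)=c(\varphi(y+\cdot))$. To check equivariance at $y$, split $f$ into a constant and a function vanishing at $y$.

(2) The symbol of an element of $\mathcal E^q(T)$ is a polynomial in $q+\#T\geq1$ variables, and $\partial$ multiplies it by their sum. So $\mathcal E^q(T)$ is torsion-free, graded and bounded below, hence free. Up to sign, $\partial$ is the Lie derivative along $e_{-1}$. By Cartan's formula it commutes with the differential and kills cohomology. Since $H^0$ is torsion-free, it vanishes.

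(3) By part 2 and the long exact sequence, $H^1(\mathcal E)\cong H^0(\mathcal E/\partial\mathcal E)$. This is zero for $T=\emptyset$.

Otherwise let $i=\min T$. In $\mathcal E^0$ and $\mathcal E^1$, the operators that do not differentiate $\varphi_i$ form a complement to the total derivatives, and a basis of this complement is a $\mathbb C[\partial]$-basis. Up to sign, the coboundary of $\varphi_iB$ is
$$(L_f\varphi_i)B+\varphi_i\,B\circ L_f\equiv\varphi_i\big(B\circ L_f-fB'-(1-a_i)f'B\big)\pmod{\partial\mathcal E^1}.$$
It vanishes in the quotient exactly when $B\in\mathrm{Inv}(T\setminus\{i\};1-a_i)$. ∎

### 2.2. Vector fields vanishing on a finite set

Fix $a\in\mathbb C^n$, $b\in\mathbb C^p$ with $p\ge1$, and a set $Z=\{z_1<\dots<z_p\}\subset\mathbb R$. Put $h=\prod(x-z_i)$ and $\mathfrak g=hW$. Let $f\partial\in\mathfrak g$ act on $\mathbb C_b$ by $\sum b_if'(z_i)$. We study the complex of all cochains
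$$C^q=\mathrm{Hom}(\Lambda^q\mathfrak g\otimes M_a,\mathbb C_b).$$
It is the full linear dual of $C_\bullet(\mathfrak g;M_a\otimes\mathbb C_{-b})$.

For $y=(y_1,\dots,y_r)$ put
$$\Delta=\prod_jh(y_j)\prod_{i<j}(y_i-y_j).$$
Let $\mathcal P_r$ be the full dual $\mathbb C[y]^*$ modulo the functionals that vanish on some ideal $\Delta^N\mathbb C[y]$. The derivative $\partial_j=\partial/\partial y_j$ acts on $\mathcal P_r$ by precomposition. Multiplication by $\Delta$ is surjective on $\mathbb C[y]^*$, hence bijective on $\mathcal P_r$.

For an ordered decomposition $\pi=(S_1,\dots,S_p,T_1,\dots,T_r)$ of $\{1,\dots,n\}$ into possibly empty sets, put
$$\mathcal K(\pi)=\bigotimes_{i=1}^p\mathcal A(S_i,b_i)\otimes\bigotimes_{j=1}^r\mathcal E(T_j).$$
Let $\partial_j$ act on it through $\mathcal E(T_j)$.

**Proposition 4.** *There are subcomplexes $0=\Phi_{-1}\subset\Phi_0\subset\Phi_1\subset\cdots$ of $C$, with $\Phi_r^q=C^q$ for $r\ge q+n$, such that*
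$$\Phi_r/\Phi_{r-1}\cong\Big(\bigoplus_\pi\mathcal P_r\otimes_{\mathbb C[\partial_1,\dots,\partial_r]}\mathcal K(\pi)\Big)_{\mathfrak S_r}.\tag{3}$$

*Proof.* **The filtration.** Dividing vector fields by $h$ identifies $\mathfrak g^{\otimes q}\otimes M_a$ with
$$R=\mathbb C[u_1,\dots,u_q,x_1,\dots,x_n].$$
Then $C^q$ is the part of $R^*$ that is alternating in the $u_i$. For a Zariski closed set $Y\subset\mathbb C^{q+n}$, let $R_Y^*$ consist of the functionals that kill some power of the ideal of $Y$. We have
$$R^*_Y\cap R^*_{Y'}=R^*_{Y\cap Y'},\qquad R^*_Y+R^*_{Y'}=R^*_{Y\cup Y'}.\tag{4}$$
The first equality follows from the Nullstellensatz. For the second, let $J,J'$ be the two ideals. By Artin–Rees, $J^{N'}\cap J'^N\subset J^NJ'^N$ for large $N'$. A functional killing $J^{N'}\cap J'^N$ is the sum of one killing $J^{N'}$ and one killing $J'^N$.

Let $Y_r$ be the set of points whose coordinates take at most $r$ distinct values outside $Z$. Let $\Phi^q_r$ be the alternating part of $R^*_{Y_r}$. Each term of the boundary operator is a differential operator with polynomial coefficients, followed by restriction to a hyperplane $u_i=u_j$, $u_i=x_j$ or $u_i=z_j$. The inclusion of such a hyperplane preserves the number of distinct values outside $Z$. Hence $\Phi_r$ is a subcomplex.

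**The map.** Let $c\in\mathcal K(\pi)$ be a tensor product of local cochains, and let $y\in\mathbb C^r$. Translate the factors of $c$ to $z_1,\dots,z_p,y_1,\dots,y_r$, restrict them to $\mathfrak g$, and take their cup product. Call the result $c_y\in C$.

For each $y$, the map $c\mapsto c_y$ is a chain map. The values of $c_y$ are polynomial in $y$, and $(\partial_jc)_y=\partial c_y/\partial y_j$. So, for $\psi\in\mathbb C[y]^*$, the formula
$$\Theta(\psi\otimes c)=\psi(y\mapsto c_y)$$
defines a chain map into $\Phi_r$. It is $\mathfrak S_r$-invariant, with the usual signs. We show that it induces (3).

**Bijectivity.** First ignore alternation. Let $\sigma$ assign to each of the $q+n$ coordinates an element of $Z\sqcup\{1,\dots,r\}$, using each of $1,\dots,r$. Let $Y_\sigma$ be the affine subspace on which the coordinates assigned to $z\in Z$ equal $z$, and those assigned to $j$ have a common value $y_j$.

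The group $\mathfrak S_r$ acts freely on the assignments, and its orbits index the distinct subspaces $Y_\sigma$. These subspaces and $Y_{r-1}$ cover $Y_r$, and any two of them meet inside $Y_{r-1}$. By (4),
$$R^*_{Y_r}/R^*_{Y_{r-1}}=\bigoplus_{\sigma\bmod\mathfrak S_r}R^*_{Y_\sigma}/R^*_{Y_\sigma\cap Y_{r-1}}.$$

Choose affine coordinates $(y,w)$ as follows. Let $y_j$ be one of the coordinates assigned to $j$. Let $w$ consist of the differences between the remaining coordinates and their $y_j$ or $z$. Then $Y_\sigma=\{w=0\}$ and $Y_\sigma\cap Y_{r-1}=\{w=0,\ \Delta=0\}$. The summand of $\sigma$ is therefore
$$\bigoplus_\alpha\mathcal P_r\,\partial_w^\alpha|_{w=0}=\mathcal P_r\otimes_{\mathbb C[\partial_y]}\mathbb C[\partial_y,\partial_w].\tag{5}$$

Here $\mathbb C[\partial_y,\partial_w]$ is exactly the tensor product of the spaces of finite-order multilinear forms attached to $\sigma$, once each vector field assigned to $z\in Z$ is divided by $x-z$. In $R$ we divided all vector fields by $h$ instead. Hence $\Theta$ is the identification (5) followed by multiplication by
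$$H=\prod_ih(u_i)\Big/\prod_{\sigma(u_i)\in Z}(u_i-\sigma(u_i)).$$
The polynomial $H|_{w=0}$ divides a power of $\Delta$, so it acts invertibly on (5). The variables $w$ act locally nilpotently. Thus $H$ acts invertibly.

Finally, take alternating parts in the $u_i$. This operation is exact, and the shuffle product identifies the alternating part of the sum over $\sigma$ with the sum over $\pi$ in (3). ∎

Let $\mathcal P_r^\partial$ be the common kernel of $\partial_1,\dots,\partial_r$ in $\mathcal P_r$.

**Corollary 5.**

1. *If $H^q(C)\ne0$, there are a decomposition $\pi$ and integers $q_i\ge0$, $s_j\ge1$ such that, for all $i$ and $j$,*
$$H^{q_i}(\mathcal A(S_i,b_i))\ne0,\qquad H^{s_j}(\mathcal E(T_j))\ne0,\qquad\sum q_i+\sum(s_j-1)\le q.$$
2. *We have*
$$H^0(\Phi_r/\Phi_{r-1})\cong\bigoplus\mathcal P_r^\partial\otimes\bigotimes_i\mathrm{Inv}(S_i;b_i)\otimes\bigotimes_j\mathrm{Int}(T_j),$$
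*summed over decompositions with all $T_j$ nonempty, up to renumbering the $T_j$.*

*Proof.* A complex of free modules over a principal ideal domain is a direct sum of two-term free resolutions of its cohomology modules. By Lemma 3, $\mathcal E(T)$ is therefore homotopy equivalent over $\mathbb C[\partial]$ to
$$\bigoplus_{s\ge1}H^s(\mathcal E(T))\otimes\big[\mathbb C[\partial]\xrightarrow{\ \partial\ }\mathbb C[\partial]\big],$$
where the two terms lie in degrees $s-1$ and $s$. Each $\mathcal A(S_i,b_i)$ is homotopy equivalent to its cohomology.

So the summand of $\pi$ in (3) is homotopy equivalent to a direct sum of Koszul complexes of $(\mathcal P_r;\partial_1,\dots,\partial_r)$. These start in degree $\sum q_i+\sum(s_j-1)$ and are tensored with the corresponding local cohomology groups. Taking $\mathfrak S_r$-coinvariants is exact, and the filtration is finite in each degree. This proves part 1.

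In degree zero, only $q_i=0$ and $s_j=1$ contribute. By Lemma 3 all $T_j$ are then nonempty, so $\mathfrak S_r$ permutes the contributing decompositions freely. This proves part 2. ∎

## 3. Proof of Theorem 1

**Lemma 6.** $\dim\mathcal P_r^\partial\le(p-1)p\cdots(p+r-2)$, *where the product is $1$ for $r=0$.*

*Proof.* We use induction on $r$, starting from $\mathcal P_0=\mathbb C$. Write $y=(y',t)$ and $\Delta=\pm\Delta'(y')g$, where
$$g=\prod_{c\in P}(t-c),\qquad P=\{z_1,\dots,z_p,y_1,\dots,y_{r-1}\}.$$
Let $V\subset\mathcal P_r^\partial$ be finite-dimensional, and lift it linearly to $\mathbb C[y]^*$. Choose $N$ so that every lift $\psi$ kills $\partial_j(\Delta^N\mathbb C[y])$ for all $j$.

The elements $t-c$ are pairwise comaximal in $\mathbb C[y',1/\Delta'][t]$. For each $c\in P\setminus\{z_1\}$, choose $\varepsilon_c$ in this ring with
$$\varepsilon_c\equiv\delta_{cc'}\pmod{(t-c')^{N+1}}\qquad\text{for all }c'\in P.$$
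All first partial derivatives of $\varepsilon_c$ are divisible by $g^N$.

For $u\in\mathbb C[y']$ divisible by a sufficiently high power of $\Delta'$, put $\psi_c(u)=\psi(u\,\partial_t\varepsilon_c)$. This defines an element $\psi_c\in\mathcal P_{r-1}$. The identity
$$(\partial_ju)\,\partial_t\varepsilon_c=\partial_j(u\,\partial_t\varepsilon_c)-\partial_t(u\,\partial_j\varepsilon_c)$$
shows that $\psi_c\in\mathcal P_{r-1}^\partial$.

Suppose that all $\psi_c$ vanish. Take $Q\in\Delta^{N'}\mathbb C[y]$ with $N'$ large, and put $U(t)=\int_{z_1}^tQ\,dt$. Then $U$ and all $U(c)$ are divisible by $\Delta'^{N'}$, and $U\equiv U(c)\pmod{(t-c)^N}$. Since $g$ is monic and $U(z_1)=0$, it follows that
$$U-\sum_{c\ne z_1}U(c)\varepsilon_c\in\Delta^N\mathbb C[y].$$
Applying $\psi\circ\partial_t$ gives $\psi(Q)=\sum\psi_c(U(c))=0$. So $\psi=0$ in $\mathcal P_r$, and $V$ embeds in $(\mathcal P_{r-1}^\partial)^{p+r-2}$. ∎

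Evaluation at $z=(z_1,\dots,z_p)$ maps $\mathrm{Hom}_W(M_a,M_b)$ to $H^0(C)$. We claim that this map is injective. Let $\mathfrak m$ be the maximal ideal of $z$, and suppose that a submodule of $M_b$ lies in $\mathfrak m^t$ with $t\ge1$. For $Q$ in the submodule and $f(z_i)=\delta_{ij}$, we have $L_fQ\equiv\partial_jQ\pmod{\mathfrak m^t}$. Hence all $\partial_jQ$ lie in $\mathfrak m^t$, so $Q\in\mathfrak m^{t+1}$. By induction the submodule is zero, which proves the claim. Therefore
$$\dim\mathrm{Hom}_W(M_a,M_b)\le\dim H^0(C)\le\sum_r\dim H^0(\Phi_r/\Phi_{r-1}).\tag{6}$$

Call a connected component of $\{y\in(z_1,z_p)^r:\Delta\ne0\}$ a *chamber*. There are $(p-1)p\cdots(p+r-2)$ chambers. Number the $r$ integrated blocks of a diagram in the order of their least elements. The diagram is then specified by a decomposition as in Corollary 5(2), its labels, and a chamber $\gamma$. By Lemma 6, the right side of (6) is at most the number of diagrams.

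It remains to prove independence. The value at $z$ of the map (2) is $\Theta(\int_\gamma\otimes\,\text{labels})\in\Phi_r$. The functionals $\int_\gamma$ are independent in $\mathcal P_r$: if $\sum c_\gamma\int_\gamma$ kills $\Delta^N\mathbb C[y]$, then $\Delta^N\sum c_\gamma1_\gamma=0$ almost everywhere, by the Weierstrass theorem. By Lemma 3(3) and (3), the diagrams with $r$ integrated blocks are independent modulo $\Phi_{r-1}$. So all diagrams are independent, and they form a basis. ∎

## 4. Proof of Theorem 2

We use induction on $n$, for all $q$ and all weights simultaneously. The case $n=0$ is Goncharova's theorem. Let $n\ge1$ and $a'=(a_1,\dots,a_{n-1})$. Suppose for a contradiction that
$$H_q(L_1;M_a)_d\ne0,\qquad d>\omega(n+q)-n.$$

**Step 1: replace the last factor by a marked point.** Take $Z=\{0,1\}$ and
$$b_1=d+|a|,\qquad b_2=1-a_n.$$
The algebra $\mathfrak g$ has the basis $\tilde e_j=e_j-e_0$, $j\ge1$, with
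$$[\tilde e_i,\tilde e_j]=(j-i)\tilde e_{i+j}+i\tilde e_i-j\tilde e_j.$$
The element $\tilde e_j$ acts on $\mathbb C_{-b}$ by $b_1-jb_2$. Let $\Gamma=C_\bullet(\mathfrak g;M_{a'}\otimes\mathbb C_{-b})$, with boundary
$$g_1\wedge\dots\wedge g_q\otimes v\mapsto\sum_{s<t}(-1)^{s+t}[g_s,g_t]\wedge\cdots\widehat{g_s}\cdots\widehat{g_t}\cdots\otimes v+\sum_s(-1)^s\cdots\widehat{g_s}\cdots\otimes g_sv.$$

Give the chain $\tilde e_{j_1}\wedge\dots\wedge\tilde e_{j_q}\otimes v$ the degree $D=\sum j_s+\deg v$. The degree-preserving part of its boundary is the boundary of $C_\bullet(L_1;M_{a'})$. The remaining terms delete one factor $\tilde e_{j_s}$, with total coefficient
$$(-1)^s\big(b_1-j_sb_2-|a'|-(D-j_s)\big)=(-1)^s\big(d-D+(j_s+1)a_n\big).$$
On the other hand, in $F_{a_n}$ we have
$$e_jx^{d-D}=\big(d-D+(j+1)a_n\big)x^{d-D+j}.$$
So removing the tildes and replacing $v$ by $v\otimes x_n^{d-D}$ identifies the subcomplex $\Gamma_{\le d}$ with $C_\bullet(L_1;M_a)_d$.

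The quotient $\Gamma/\Gamma_{\le d}$ has an exhaustive increasing filtration with quotients $C_\bullet(L_1;M_{a'})_D$, where
$$D\ge d+1>\omega\big((n-1)+(q+1)\big)-(n-1).$$
By induction, $H_{q+1}(\Gamma/\Gamma_{\le d})=0$. Thus $H_q(\Gamma_{\le d})$ embeds in $H_q(\Gamma)$, and so $H_q(\Gamma)\ne0$.

Corollary 5(1) now gives a decomposition $(S_1,S_2,T_1,\dots,T_r)$ of $\{1,\dots,n-1\}$ and integers $q_i,s_j$ for which the local cohomology groups are nonzero.

**Step 2: local estimates.** Let $S\subset\{1,\dots,n-1\}$, and suppose that $H_s(L_0;M_S\otimes\mathbb C_{-\beta})\ne0$. The Hochschild–Serre sequence of the ideal $L_1\subset L_0$ shows that $H_s(L_1;M_S)$ or $H_{s-1}(L_1;M_S)$ has a nonzero vector of $e_0$-weight $\beta$. Such a vector has degree $\beta-|a_S|$. By induction, this number is an integer satisfying
$$\beta-|a_S|\le\omega(\#S+s)-\#S.\tag{7}$$

Next let $T\subset\{1,\dots,n-1\}$, and suppose that $H_s(W;M_T)\ne0$. Since $W/L_0\cong\mathbb C_{-1}$, we have
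$$C_\bullet(W;M_T)/C_\bullet(L_0;M_T)\cong C_{\bullet-1}(L_0;M_T\otimes\mathbb C_{-1}).$$
So (7) applies either with $\beta=0$ in homological degree $s$, or with $\beta=1$ in homological degree $s-1$. In both cases $|a_T|$ is an integer and
$$-|a_T|\le\omega(\#T+s)-\#T.\tag{8}$$

**Step 3: add the estimates.** Consider the numbers $\#S_i+q_i$, together with the numbers $\#T_j+s_j-1$ for nonempty $T_j$. Let $t_1,t_2,\dots$ be the nonzero ones. Their sum is at most $n-1+q$. A zero occurs only for an empty $S_i$ with $q_i=0$, and then the right side of (7) is zero. Empty sets $T_j$ have $|a_{T_j}|=0$. Hence
$$d+1=b_1+b_2-|a'|=\sum_i(b_i-|a_{S_i}|)-\sum_j|a_{T_j}|\le\sum_\nu\omega(t_\nu+1)-(n-1).$$
For $s,t\ge1$ we have
$$\omega(s+t+1)-\omega(s+1)-\omega(t+1)=3st-2>0.$$
Therefore $\sum_\nu\omega(t_\nu+1)\le\omega(n+q)$. This gives $d\le\omega(n+q)-n$, a contradiction. ∎

## 5. Proof of Theorem B

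Let $I\subset M_a=\mathbb C[x_0,\dots,x_m]$ be the ideal of the diagonal $x_0=\dots=x_m$, and use the same letter for $M_b$. The powers of $I$ are submodules. Put $J_a^k=M_a/I^{k+1}$. The projection $M_a\to J_a^k$ is bijective in degrees at most $k$.

We identify $J_a^k$ with a space of vector-valued polynomials in $x$ by
$$P\longmapsto(P_\alpha)_{|\alpha|\le k},\qquad P_\alpha=\partial_1^{\alpha_1}\cdots\partial_m^{\alpha_m}P\big|_{x_0=\dots=x_m=x}.$$
We also identify $A\in\mathcal D_a^k$ with the vector $(A_\alpha)$. In both cases the vector field $\partial$ acts as $d/dx$.

**Lemma 7.** *Formal transposition identifies the local intertwiners $\mathcal D^k_a\to\mathcal D^{k'}_b$ with $\mathrm{Hom}_W(J_b^{k'},J_a^k)$. On $\mathbb R$ every intertwiner is local. On $S^1$ a complement to the local intertwiners is spanned by the maps*
$$A\longmapsto\Big(\int\sum A_\alpha v_\alpha\Big)B,\tag{9}$$
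*where $v\in J_a^k$ and $B\in\mathcal D_b^{k'}$ are invariant.*

*Proof.* Let $\tau$ be an intertwiner, and let $A$ vanish on an open set $U$. Then $L_f\tau A=0$ for every $f$ supported in $U$. Taking $f=1$ near a given point shows that $\partial\tau A=0$ on $U$.

By Peetre's theorem, $\partial\tau=\tau\partial$ is locally a differential operator. It commutes with $\partial$, so it has constant coefficients. It kills constant vectors, so it equals $\partial Q(\partial)$ for a polynomial matrix $Q$. Thus $\tau-Q(\partial)$ kills derivatives and takes constant values.

On $\mathbb R$ this gives $\tau=Q(\partial)$. On $S^1$ it gives
$$\tau A=Q(\partial)A+E\int A$$
for a constant matrix $E$. Take $A$ supported in a small arc, with arbitrary integral. Then $E\int A$ is killed by all vector fields supported off that arc. Since it has constant coefficients, it is invariant. The equivariance of $\tau$ now reads
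$$[L_f,Q(\partial)]A=E\int L_fA.$$
If $A$ is supported in a small arc, the left side vanishes off the arc and the right side is constant, so both vanish. By a partition of unity they vanish for all $A$. Hence both summands of $\tau$ are intertwiners, and $\tau$ is local exactly when $E=0$.

For $P=\varphi_0\otimes\dots\otimes\varphi_m$, the expression $\sum A_\alpha P_\alpha=\varphi_0A(\varphi_1,\dots,\varphi_m)$ is a $1$-form. Its Lie derivative is a total derivative. So the actions of $f\partial$ on $(A_\alpha)$ and on $(P_\alpha)$ are negative formal transposes of each other.

Equivariance of $Q(\partial)$ is an identity between bilinear differential operators with constant coefficients, so it can be tested on polynomials. Thus $Q(\partial)$ is an intertwiner exactly when its transpose is a $W$-map $J_b^{k'}\to J_a^k$. Every $W$-map arises in this way. Indeed, its matrix entries are homogeneous maps $\mathbb C[x]\to\mathbb C[x]$ commuting with $\partial$, hence multiples of powers of $\partial$.

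Likewise, for a constant vector $v$, the functional $\int\sum A_\alpha v_\alpha$ is invariant exactly when $v\in J_a^k$ is invariant. This gives (9). ∎

**Part 1.** A $W$-map $\bar\rho:M_b\to J_a^k$ commutes with $e_0$, so it shifts degrees by $|b|-|a|=k-\ell$. It is therefore zero if $\ell\notin\mathbb Z$. In a nonzero map (9), $v$ has degree $-|a|$ and $B$ has order $1-|b|$, so again $\ell\in\mathbb Z$.

Let $\ell\in\mathbb Z$, and read $I^{\ell+1}$ as $M_b$ if $\ell<0$. The space $\bar\rho(I^{\ell+1})$ is stable under $\partial$ and lies in degrees greater than $k$. But $\partial$ is locally nilpotent on $J_a^k$, and its kernel lies in degrees at most $k$. Hence $\bar\rho(I^{\ell+1})=0$. Transposing gives part 1.

**Part 2.** Since $k'\ge\ell$, we have just shown that $\mathrm{Hom}_W(J_b^{k'},J_a^k)=\mathrm{Hom}_W(M_b,J_a^k)$. We claim that every $\bar\rho$ in this space lifts uniquely to a $W$-map $\rho:M_b\to M_a$.

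In a minimal graded presentation of $M_b$ over $U(L_1)$, the generators correspond to $H_0(L_1;M_b)$ and the relations to $H_1(L_1;M_b)$. By Theorem 2, they all have degree at most $\kappa(m')\le\ell$. After the shift these degrees are at most $k$, where $M_a$ and $J_a^k$ agree. So $\bar\rho$ lifts uniquely to an $L_1$-map $\rho$ commuting with $e_0$.

For $j\ge1$ we have
$$[e_j,[\partial,\rho]]=-(j+1)[e_{j-1},\rho]=0.$$
Thus $[\partial,\rho]$ is an $L_1$-map. It takes values in $I^{k+1}$ and sends the generators to degrees less than $k$. Hence it vanishes, which proves the claim. Lemma 7 and Theorem 1 now give part 2.

**Part 3.** Consider a nonzero map (9). Evaluating $B$ at $0$ gives a nonzero functional on $H_0(L_1;M_{(b_1,\dots,b_{m'})})$ in degree $1-|b|$. By Theorem 2, $1-|b|\le\omega(m')-m'<\kappa(m')$. Hence
$$\deg v=-|a|=k-\ell-|b|\le k-2.$$
The homogeneous lift of $v$ to $M_a$ is therefore killed by $e_{-1},e_0,e_1,e_2$, which generate $W$. By Theorem 1 with $n=0$, we get $a=0$, and $v$ is a constant polynomial. Conversely, $1\in M_a$ is invariant when $a=0$, and it gives the functional $\int A(1,\dots,1)$. ∎

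## 6. Proofs of Theorem A and Corollary C

By Theorem B, the algebra of local symmetries is the opposite algebra of $\mathrm{End}_W(M_a)$. Part 3 of Theorem A also follows from Theorem B. Indeed, for $a=0$ the invariant operators have order $1$, and the $m$ operators $\varphi_1\cdots\varphi_i'\cdots\varphi_m$ form a basis of them. It remains to compute $\mathrm{End}_W(M_a)$.

For every $c$ there is an isomorphism of $W$-modules
$$F_0\otimes F_c\xrightarrow{\ \sim\ }F_c\oplus(F_1\otimes F_c),\qquad P(x,y)\mapsto\big(P(y,y),\ \partial_xP\big).\tag{10}$$

**The case $a\ne0$.** Let $\bar a$ consist of the $\nu=m+1-n_0\ge1$ nonzero entries of $a$. Repeated use of (10) gives
$$M_a\cong\bigoplus_{j=0}^{n_0}N_j^{\oplus\binom{n_0}j},\qquad N_j=M_{\bar a}\otimes F_1^{\otimes j}.\tag{11}$$

Consider a diagram from $N_j$ to $N_i$ with $t$ integrated blocks. All target weights are nonzero, so all $\nu+i$ blocks $S$ are nonempty. Counting arguments gives $i+t\le j$. On the other hand, the orders of the labels are nonnegative and add up to $i+t-j$. Hence $t=j-i$, every block is a singleton, and every label is a multiple of the identity.

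So $\mathrm{Hom}_W(N_j,N_i)=0$ for $j<i$. For $j\ge i$, it has the following basis. Integrate $j-i$ of the arguments of weight $1$, in some order, over the $\nu+i-1$ gaps between consecutive target variables. Match the other arguments bijectively with target factors of the same weight. Counting these choices gives
$$\dim\mathrm{Hom}_W(N_j,N_i)=|G|\,(n_1+j)!\binom{\nu+j-2}{j-i},\tag{12}$$
where $\binom{-1}0=1$. Formula (1) now follows from Vandermonde's identity
$$\sum_{i\le j}\binom{n_0}i\binom{\nu+j-2}{j-i}=\binom{m+j-1}j.$$

Moreover, $\mathrm{End}_W(N_j)=\mathbb C[G\times\mathfrak S_{n_1+j}]$, and the maps between summands with different $j$ span a nilpotent ideal. The quotient is the semisimple algebra in part 2, which is isomorphic to its opposite. If $n_0=0$, only $N_0=M_a$ occurs.

**The case $a=0$.** Put $N_0=F_0$ and $N_j=F_1^{\otimes j}$ for $j\ge1$. By (10),
$$M_a\cong\bigoplus_{j=0}^m(F_0\otimes F_1^{\otimes j})^{\oplus\binom mj}\cong N_0\oplus N_1^{\oplus m}\oplus\bigoplus_{j=2}^{m+1}N_j^{\oplus\binom{m+1}j}.$$
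For $i,j\ge1$ the preceding argument applies, and (12) holds with $\nu=n_1=0$. In particular, $\mathrm{Hom}_W(N_j,N_1)=0$ for $j\ge2$. By Theorem 1, the only maps to or from $N_0$ are the multiples of its identity and of $d:N_0\to N_1$.

The sources $N_0$ and $N_1^{\oplus m}$ contribute $1+m+m^2$ to the dimension. This is the sum of the terms $j=0,1$ in (1). The sources with $j\ge2$ contribute the remaining terms, by Vandermonde's identity. The maps between different $N_j$ again span a nilpotent ideal, with the stated quotient. This proves Theorem A. ∎

**Proof of Corollary C.** Permutations of the weights give isomorphisms. Conversely, suppose that $\mathcal D_a^k\cong\mathcal D_b^k$. The maps (9) have finite rank, while a nonzero local intertwiner has infinite rank. So the local parts of two mutually inverse intertwiners are mutually inverse, and $J_a^k\cong J_b^k$. Comparing $e_0$-spectra gives $|a|=|b|$. Unique lifting then gives $M_a\cong M_b$.

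The module $M_a$ has a nonzero invariant vector exactly when $a=0$. We may therefore assume that $a\neq0$ and $b\ne0$. By (11), there is a nonzero map $M_{\bar b}\to M_{\bar a}\otimes F_1^{\otimes j}$ for some $j$. Counting blocks in a diagram shows that $\bar b$ has at least $j$ more entries than $\bar a$. By symmetry, $\bar a$ and $\bar b$ have equal length, and $j=0$.

The diagram then consists of singleton blocks $S$, whose labels have total order $|\bar a|-|\bar b|=0$. So it is a bijection preserving weights, and $b$ is a permutation of $a$. ∎

## 7. Proof of Proposition D

The Wronskian of $m+1$ one-forms is a density of weight $(m+1)+\binom{m+1}2=K$. Define $B$ by
$$\varphi_0\,\mathrm{Wr}(g',\varphi_1',\dots,\varphi_m')\equiv g\,B(\varphi_0,\dots,\varphi_m)\quad\text{modulo total derivatives}.$$
The left side is an invariant operator with values in $1$-forms. So the computation in Lemma 3(3) shows that $B:M_a\to F_1$ is a $W$-map.

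The operator $B$ has order $K$, so it kills all polynomials of degree less than $K$. Its terms involving $\varphi_0^{(m+1)}$ add up to $\pm\varphi_0^{(m+1)}\mathrm{Wr}(\varphi_1',\dots,\varphi_m')$. Hence $B(P)\ne0$ for the degree $K$ monomial
$$P=x_0^{m+1}x_1x_2^2\cdots x_m^m.$$

Put $y=x_0+\frac K2(x_1-x_0)$, and define the injection
$$\iota:F_1\to J_a^{K+1},\qquad u\mapsto(x_1-x_0)^Ku(y).$$
It is a $W$-map, because modulo $I^2$ we have
$$\sum_if(x_i)\frac{\partial y}{\partial x_i}\equiv f(y),\qquad K\,\frac{f(x_1)-f(x_0)}{x_1-x_0}+(1-K)f'(x_0)\equiv f'(y).$$
By the proof of Theorem B(1), $\iota B$ descends to an endomorphism of $J_a^{K+1}$. By Lemma 7, it gives a local symmetry of $\mathcal D_a^{K+1}$.

Every element of $\mathrm{End}_W(M_a)$ commutes with multiplication by $x_0$. To see this, construct (11) using the factor $F_{1-K}$ as $F_c$ in (10). This isomorphism is $\mathbb C[x_0]$-linear. Each basis map $N_j\to N_i$ sends the unique factor of weight $1-K\notin\{0,1\}$ identically to itself, so it is also $\mathbb C[x_0]$-linear.

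Suppose that $\iota B$ came from $\rho\in\mathrm{End}_W(M_a)$. Then $\rho$ would vanish in degrees less than $K$, so $\rho(P)=x_0\,\rho(P/x_0)=0$. This contradicts $\iota B(P)\ne0$. ∎
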